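\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\GG}{\mathbb G}
\newcommand{\DD}{\mathbb D}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}
\title{On the Medvedev-Scanlon Conjecture for Maps that Reduce to Group Automorphisms}
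\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Medvedev-Scanlon conjecture predicts that a dominant rational self-map in characteristic $0$ with no non-constant invariant function has a Zariski dense orbit. We prove it, in every dimension, for maps that have a reduction modulo a single prime which is a finite quotient of an automorphism of a commutative algebraic group with isolated periodic points. No structure is assumed in characteristic $0$, and the reduction may be taken on any birational model. The theorem applies to $p$-adic perturbations of monomial maps, additive polynomial automorphisms and Kummer examples. These include symplectic birational maps in every even dimension $\geq 4$, for which the known criteria in terms of multipliers and dynamical degrees fail. The main step is to show that orbit closures, whatever their degrees, are locally parametrized by power series over one fixed $p$-adic ring.
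\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $X$ be an irreducible variety and $\phi\colon X\dashrightarrow X$ a dominant rational map. We say that a point $x$ \emph{has dense orbit} if none of the points $x,\phi(x),\phi^2(x),\dots$ lies in the indeterminacy locus of $\phi$ and these points are Zariski dense in $X$. A non-constant rational function $f$ with $f\circ\phi=f$ rules out such a point. The subject of this paper is the prediction that nothing else does.

\begin{conjecture}[{\cite[7.14]{MS}}]
\label{conj:MS}
Let $X$ and $\phi$ be defined over an algebraically closed field $F$ of characteristic $0$. If $F(X)^\phi=F$, then some point of $X(F)$ has dense orbit.
\end{conjecture}

For uncountable $F$ this is a theorem of Amerik and Campana \cite{AC}. Over $\Qbar$ the difficulty is that countably many proper periodic subvarieties, of unbounded degree, might contain every algebraic point. The results closest to ours are the following.

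\smallskip
(1) In some cases the periodic subvarieties can be listed. In this way the conjecture was proved for coordinatewise polynomial maps by Medvedev and Scanlon \cite{MS}, and for self-maps of abelian and semiabelian varieties by Ghioca and Scanlon \cite{GSca} and Ghioca and Satriano \cite{GSat}.

\smallskip
(2) Xie \cite{Xie} proved it for endomorphisms of smooth projective surfaces. Bell, Ghioca, Reichstein and Satriano \cite{BGRS}, whose paper is our starting point, reduced the case of birational maps of smooth projective varieties with numerically trivial canonical class to products of abelian, Calabi-Yau and hyperk\"ahler varieties, and obtained partial results for Calabi-Yau threefolds.

\smallskip
(3) Let $\lambda_i$ denote the dynamical degrees of $\phi$. Using the growth of heights, Matsuzawa and Wang \cite{MW} proved the conjecture over $\Qbar$ when $\lambda_1$ exceeds every other $\lambda_i$. Matsuzawa and Xie \cite{MX} proved it for birational maps with $\lambda_3<\lambda_1$, and hence for birational maps of threefolds with $\lambda_1>1$.

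\smallskip
(4) Amerik, Bogomolov and Rovinsky \cite{ABR} used $p$-adic linearization to find dense orbits near a fixed point whose multipliers are multiplicatively independent. For maps of degree $>1$, Xu \cite{Xu} combined $p$-adic interpolation with Hilbert irreducibility to prove potential density for certain hyperk\"ahler fourfolds.

\smallskip
For birational maps in dimension $\geq4$ the conjecture is largely open; see \cite[Section 1]{Oguiso}. We do not settle it in general, nor for all the varieties singled out in \cite{BGRS}. What we show is that the group structure used in (1) is needed only \emph{modulo one prime}.

Fix a prime $p$, and let $k=\overline{\mathbb F}_p$. Let $\KK$ be an algebraic closure of $W(k)[1/p]$, with valuation ring $\OO_\KK$. Every countable field of characteristic $0$ embeds in $\KK$. By a \emph{$p$-adic field} we mean a finite extension $L\subset\KK$ of $W(k)[1/p]$. Its ring of integers $\OO_L$ has residue field $k$.

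Suppose $X$ and $\phi$ are defined over $\KK$. A \emph{model} is a smooth separated $\OO_L$-scheme $\XX$ of finite type with irreducible special fiber $Y$, together with an identification of $\XX_\KK$ with a dense open subset of $X$ under which $\phi$ is defined over $L$. We do not require $\XX$ to be proper. If the rational map $\phi\colon\XX\dashrightarrow\XX$ is defined at the generic point of $Y$, we call the induced map $\bar\phi\colon Y\dashrightarrow Y$ a \emph{reduction} of $\phi$.

Let $G$ be a smooth connected commutative algebraic group. We call a group automorphism $\alpha$ of $G$ \emph{non-degenerate} if $\alpha^n-1$ has finite kernel for every $n\geq1$. We say that $\bar\phi$ is \emph{of group type} if there are such a pair $(G,\alpha)$ and a dominant, generically \'etale rational map $\tau\colon G\dashrightarrow Y$ with $\bar\phi\circ\tau=\tau\circ\alpha$. Our main result is the following.

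\begin{theorem}
\label{thm:main}
Let $F$ be an algebraically closed subfield of $\KK$, for example $F=\Qbar$. Let $\phi$ be a dominant rational self-map of an irreducible variety $X$ over $F$. If $\phi$ has a reduction of group type, then there is a non-empty $p$-adically open subset of $X(\KK)$ all of whose points have dense orbit. This subset meets $X(F)$, so Conjecture \ref{conj:MS} holds for $\phi$.
\end{theorem}

Over $\Qbar$ it follows that rational points on $X$ are potentially dense. Since the hypothesis is a congruence, it is easy to check and it is stable under perturbations of any degree.

\begin{corollary}
\label{cor:explicit}
Fix an embedding $\Qbar\subset\KK$. Let $\phi=(P_1/Q_1,\dots,P_d/Q_d)$ be a rational self-map of $\mathbb A^d$, where the polynomials $P_i,Q_i$ have coefficients in $\Qbar\cap\OO_\KK$ and each $Q_i$ has non-zero reduction. Then some point of $\mathbb A^d(\Qbar)$ has dense orbit if either:
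\begin{enumerate}
\item $\bar\phi$ is the monomial map given by a matrix in $\GL_d(\ZZ)$ with no root of unity among its eigenvalues, or
\item $\bar\phi(x_1,\dots,x_d)=\big(x_2,\dots,x_d,\ ax_1+\ell_2(x_2)+\dots+\ell_d(x_d)+c\big)$, where $a\in k^*$, $c\in k$, the $\ell_i$ are additive polynomials, and one $\ell_i$ has degree greater than $1$ and greater than the degrees of the others.
\end{enumerate}
\end{corollary}

\begin{remark}[Symplectic examples]
\label{rmk:symplectic}
Let $n\geq2$. Choose any vectors $m_1,\dots,m_s\in\ZZ^n$ and any polynomials $h_1,\dots,h_s\in1+p\ZZ[T]$. Define a birational map $\phi(x,y)=(x',y')$ of $\GG_m^n\times\GG_m^n$ by
\[
x_i'=y_i,\qquad y_i'=\frac{y_i^3}{x_i}\prod_{j=1}^s h_j(y^{m_j})^{m_{j,i}}.
\]
By Corollary \ref{cor:explicit}, it has a dense algebraic orbit. It preserves the form $\sum d\log x_i\wedge d\log y_i$, so the multipliers of a periodic orbit in the torus come in reciprocal pairs and are never independent. Exchanging $x$ and $y$ conjugates $\phi$ to $\phi^{-1}$. Hence $\lambda_1=\lambda_{2n-1}$, and $\lambda_3\geq\lambda_1$ by log-concavity, so the results in (3) do not apply either.

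Note also that $\bar\phi$ is the product of $n$ copies of one automorphism of $\GG_m^2$. It therefore has infinitely many invariant proper subtori, with Zariski dense union. Thus one cannot prove Theorem \ref{thm:main} just by reducing an orbit closure modulo $p$ and comparing dimensions.
\end{remark}

A \emph{Kummer example} over $\Qbar$ is a map of group type for which $G$ is semiabelian. For instance, a non-degenerate automorphism of an abelian surface induces Kummer examples on the generalized Kummer varieties of the surface and on the Hilbert schemes of its Kummer surface. These are hyperk\"ahler varieties of every even dimension.

\begin{corollary}
\label{cor:families}
Let $X\to T$ be a smooth morphism of varieties over $\Qbar$ with irreducible fibers, and let $\phi$ be a rational self-map of $X$ over $T$. Suppose that $\phi$ is defined at the generic point of a fiber $X_{b_0}$ and restricts to a Kummer example there. Then for all but finitely many $p$, for every embedding $\Qbar\subset\KK$, and for every $b\in T(\Qbar)$ in a $p$-adic neighborhood of $b_0$, the map $\phi_b$ has a dense orbit in $X_b(\Qbar)$.
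\end{corollary}

We deduce Theorem \ref{thm:main} from the following description of orbit closures. The \emph{residue disc} of a point $y\in Y(k)$ is the set of points of $\XX(\OO_\KK)$ that reduce to $y$. We write $v$ for the valuation of $\KK$, normalized by $v(L^*)=\ZZ$.

\begin{theorem}
\label{thm:closures}
In the setting of Theorem \ref{thm:main}, let $d=\dim X\geq 1$. After enlarging $L$, there are an iterate $\psi$ of $\phi$, positive integers $N$ and $\mu$, and a $\psi$-stable residue disc $\DD$ consisting of points with well-defined orbit, with coordinates $t_1,\dots,t_d$ over $\OO_L$, such that the following holds. Let $x\in\DD$ satisfy $v(t_i(x))\geq N$ for all $i$, and let $r$ be the dimension of the Zariski closure of its $\psi$-orbit. Then

\smallskip
(a) $v\big(t_i(\psi(x))-t_i(x)\big)\geq N+1$ for all $i$;

\smallskip
(b) the orbit closure contains a fixed point of $\psi$;

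\smallskip
(c) there are $n\geq0$, power series $P_1,\dots,P_d\in\OO_L[[z_1,\dots,z_r]]$ and elements $\zeta_1,\dots,\zeta_r\in\KK$ with $v(\zeta_j)\geq1/\mu$ such that $t_i(\psi^n(x))=P_i(\zeta_1,\dots,\zeta_r)$ for all $i$.
\end{theorem}

The point is that $L$ and $\mu$ do not depend on $x$, although we have no bound on the degree of the orbit closure. A count of valuations then shows that (c) forces $r=d$ when $x$ is suitably ramified.

Deducing dynamical statements from a special reduction has a precedent in the study of lifts of Frobenius \cite{MS,XieFrob}, where the dynamics is contracting and the methods are different. We use $p$-adic interpolation of orbits as in \cite{BGT,Amerik,Poonen}. The blow-ups in Section \ref{sec:lifts} are the dilatations of N\'eron's smoothening process \cite[Chapter 3]{BLR}.

\section{Non-degenerate automorphisms in characteristic $p$}
\label{sec:charp}

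In this section $G$ is a smooth connected commutative algebraic group over $k$, and $\alpha$ is a non-degenerate automorphism of $G$. Every $\alpha^n-1$ is then an isogeny. It follows that non-degeneracy passes to iterates, to stable smooth connected subgroups, to quotients by stable subgroup schemes, and to equivariantly isogenous groups.

Since $k=\overline{\mathbb F}_p$, every point of $G(k)$ is periodic, and every automorphism of a finite-dimensional $k$-vector space has finite order. So does every automorphism of a one-dimensional group over $k$. In particular,
\begin{equation}
\label{e:dim}
\dim G\neq1.
\end{equation}

For semiabelian varieties, the first lemma is a special case of a theorem of Pink and Roessler \cite{PR}. We give a direct proof by the classical Gauss map argument.

\begin{lemma}
\label{l:cosets}
Every irreducible periodic closed subvariety $W\subseteq G$ is a coset of a smooth connected subgroup.
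\end{lemma}

\begin{proof}
Passing to an iterate, we may assume that $\alpha(W)=W$ and that $\alpha$ acts trivially on $\Lie G$. Let $r=\dim W$.

We first show that $k(W)^\alpha=k$. Suppose $u$ is a non-constant invariant function. After extracting $p$-th roots, we may assume that $du\neq0$. Choose a smooth point $w\in W(k)$ at which $u$ is regular and $du$ does not vanish, and complete $u-u(w)$ to a system of local parameters. Some iterate $\alpha^n$ fixes $w$. Since $u$ is invariant, the fixed scheme of $\alpha^n$ on $W$ is cut out near $w$ by $r-1$ equations. It therefore has positive dimension, contrary to non-degeneracy.

The Gauss map, which sends a smooth point $w$ to the subspace $T_wW\subseteq\Lie G$, is $\alpha$-invariant and hence constant. If $r>0$, then some non-zero invariant vector field on $G$ is tangent to $W$. It preserves the ideal of $W$, so the stabilizer group scheme $\Sigma$ of $W$ is non-trivial.

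Now apply this to $W/\Sigma\subseteq G/\Sigma$. This subscheme is integral, by faithful flatness, and has trivial stabilizer. So it is a point, and $W$ is a coset of $\Sigma$. As $W$ is integral, $\Sigma$ is smooth and connected.
\end{proof}

Write $C(G)$ for the henselization of the local ring of $G$ at $0$, and $\sigma$ for the automorphism of $C(G)$ induced by $\alpha$. An element or an ideal is \emph{periodic} if it is fixed by a power of $\sigma$.

\begin{lemma}
\label{l:local}
Let $C=C(G)$.

\smallskip
(a) Every periodic prime of $C$ is the kernel of the surjection $C\to C(H)$ for some periodic smooth connected subgroup $H\subseteq G$. No periodic prime has height one.

\smallskip
(b) Let $B\supseteq C$ be a domain which is finite over $C$ and has an automorphism extending $\sigma$. Then $B\subseteq C^{1/q}$ for some power $q$ of $p$, and every periodic element of $B$ lies in $k$.
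\end{lemma}

\begin{proof}
(a) Let $\fp$ be a periodic prime. By Lemma \ref{l:cosets}, its contraction $\fp_0$ to $\OO_{G,0}$ is the ideal of a periodic smooth connected subgroup $H$. Since $C$ is ind-\'etale over $\OO_{G,0}$, the prime $\fp$ is minimal over $\fp_0C$. Since $C/\fp_0C=C(H)$ is a domain, $\fp=\fp_0C$. The second assertion is \eqref{e:dim} applied to $G/H$.

(b) Let $C'$ be the normalization of $C$ in the maximal separable subextension of the extension of fraction fields. Then $\sigma$ acts on $C'$, so the branch locus of $C'$ over $C$ is $\sigma$-stable. By Zariski-Nagata purity, this locus has pure codimension one, so it is empty by (a). As $C$ is strictly henselian, $C'=C$. The extension of fraction fields is thus purely inseparable. Since $C$ is normal, $B\subseteq C^{1/q}$ for some $q$.

If $b\in B$ is periodic, then so is the non-unit $c=b^q-b^q(0)$ of $C$. If $c$ were non-zero, its minimal primes would be periodic of height one. Hence $c=0$ and $b\in k$.
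\end{proof}

Fix a power $q$ of $p$. Let $G^\flat$ be the Frobenius twist of $G$ whose $q$-th power Frobenius is an isogeny $G^\flat\to G$, and let $K$ be the kernel of this isogeny. Then $C(G^\flat)=C(G)^{1/q}$. The automorphism $\alpha$ lifts to $G^\flat$ and induces the unique extension of $\sigma$ to this ring.

We call a subring of $C(G)^{1/q}$ \emph{standard} if it equals $C(G^\flat/K')$ for a subgroup scheme $K'\subseteq K$. Some power of $\alpha$ is the identity on the finite scheme $K$, so some power of $\sigma$ preserves every standard subring. If $E=C(G^\flat/K')$ is preserved by $\sigma$ itself, then so is $K'=\spec\big(C(G^\flat)/\fm_EC(G^\flat)\big)$. In that case $\sigma$ acts on $E$ through a group automorphism of $G^\flat/K'$.

\begin{lemma}
\label{l:standard}
Let $E$ be a standard subring, and let $e\in C(G)^{1/q}$ satisfy $\sigma^n(e)-e\in E$ for some $n\geq1$ with $\sigma^n(E)=E$. Then $E[e]$ is standard.
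\end{lemma}

\begin{proof}
Write $E=C(G^\flat/K')$ and $K'=\spec\Lambda$. After replacing $n$ by a multiple, we may assume that $\alpha^n$ is the identity on $K'$. Translation by $K'$ gives a coaction $\rho\colon C(G^\flat)\to C(G^\flat)\otimes_k\Lambda$. It commutes with $\sigma^n$, and its ring of invariants is $E$. Since $\sigma^n(e)-e$ is $K'$-invariant, the element $\rho(e)-e\otimes1$ is fixed by $\sigma^n\otimes1$. By Lemma \ref{l:local}(b), it equals $1\otimes\chi$ for some $\chi\in\Lambda$. In other words,
\[
e(g+\kappa)=e(g)+\chi(\kappa)\qquad\text{for }\kappa\in K'.
\]
This identity shows that $\chi\colon K'\to\GG_a$ is a homomorphism. Let $K''$ be its kernel. Then $e$ lies in $E'=C(G^\flat/K'')$, and $\spec E'\to\spec E$ is a torsor under $K'/K''$. The element $e$ defines a morphism $\spec E'\to\spec E\times\GG_a$. After a faithfully flat base change that trivializes the torsor, this morphism becomes a translate of the closed immersion $K'/K''\to\GG_a$. Hence it is a closed immersion, which means that $E'=E[e]$.
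\end{proof}

Let $E$ be a $\sigma$-stable standard subring. An $E$-module with a $\sigma$-semilinear automorphism is \emph{unipotent} if it has a finite basis $m_1,\dots,m_s$ such that, for some $n\geq1$ and all $i$,
\[
\sigma^n(m_i)-m_i\in Em_1+\dots+Em_{i-1}.
\]
We call such a basis \emph{triangular}. For example, $\Omega_{E/k}$ is unipotent, because it has a basis of translation-invariant forms and these are periodic.

\begin{lemma}
\label{l:unipotent}
The kernel of an equivariant $E$-linear map $M\to M'$ between unipotent modules is unipotent.
\end{lemma}

\begin{proof}
Replace $\sigma$ by a power, so that both modules have triangular bases with $n=1$. We use induction on the rank of $M$. Let $m'$ be the image of the first basis vector $m_1$. If $m'=0$, the kernel is an extension of $\ker(M/Em_1\to M')$ by $Em_1$, and we are done. Otherwise, $m'$ is invariant, so its last non-zero coordinate is invariant and hence lies in $k^*$. It follows that $M'/Em'$ is unipotent. The kernel is isomorphic to $\ker(M/Em_1\to M'/Em')$, and the induction hypothesis applies again.
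\end{proof}

\section{Invariant branches in mixed characteristic}
\label{sec:lifts}

Let $L$ be a $p$-adic field, with ring of integers $\OO$ and uniformizer $\pi$. Let $R$ be the henselization of a smooth $\OO$-scheme at a closed point of its special fiber, and let $\sigma$ be an $\OO$-automorphism of $R$. Throughout this section we assume given an equivariant isomorphism $R/\pi R\simeq C(G)$, where $(G,\alpha)$ is as in Section \ref{sec:charp}. We put
\[
\mu=\deg(\alpha-1).
\]

Let $L'/L$ be a finite extension, with ring of integers $\OO'$ and uniformizer $\pi'$. Then $R'=R\otimes_\OO\OO'$ satisfies the same assumptions over $L'$. An \emph{invariant branch over $L'$} is the normalization $S$ of $R'/\mathfrak P$, where $\mathfrak P$ is a $\sigma$-stable prime not containing $\pi'$, subject to the condition that $S/\pi'S$ is reduced. Such an $S$ is an excellent henselian local domain, finite over $R'$, on which $\sigma$ acts. Its completion $\widehat S$ is a normal domain. We write $\dim S=r+1$.

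\begin{lemma}
\label{l:irreducible}
The ring $B=S/\pi'S$ is a domain. The image of $R$ in $B$ is $C(H)$ for an $\alpha$-stable smooth connected subgroup $H\subseteq G$ of dimension $r$, and $B\subseteq C(H)^{1/q}$ for some $q$.
\end{lemma}

\begin{proof}
The minimal primes $\fq$ of $B$ are permuted by $\sigma$, and each satisfies $\dim B/\fq=r$. Suppose that there are at least two, so that $r\geq1$. Grothendieck's connectedness theorem \cite[XIII, Th\'eor\`eme 2.1]{SGA2} says that a hypersurface in the spectrum of a complete local domain of dimension $r+1$ cannot be disconnected by removing a closed subset of dimension $<r-1$. Apply it to $\pi'\in\widehat S$. We obtain distinct minimal primes $\fq,\fq'$ of $B$ and a prime $\mathfrak r$, minimal over $\fq+\fq'$, with $\dim B/\mathfrak r=r-1$.

Both $\fq$ and $\mathfrak r$ are periodic. As $B$ is finite over $C(G)$, they contract to nested periodic primes of $C(G)$ whose quotients have dimensions $r$ and $r-1$. By Lemma \ref{l:local}(a), the first quotient is $C(H)$ for a periodic subgroup $H$. We have thus found a periodic prime of height one in $C(H)$, which contradicts the same lemma.

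So $B$ has only one minimal prime, and being reduced, it is a domain. The other assertions follow from Lemma \ref{l:local}.
\end{proof}

The next result is the heart of the paper. It says that an invariant branch is smooth, and that it can be parametrized over $\OO$ as soon as its image passes through one $\OO$-point.

\begin{proposition}
\label{prop:branch}
Let $S$ be an invariant branch over $L'$. Assume that either

\smallskip
(i) $L'=L$, or

\smallskip
(ii) there is an $\OO'$-algebra homomorphism $\eta\colon S\to\OO_\KK$ that maps the image of $R$ into $\OO$.

\smallskip
\noindent
Then there are $z_1,\dots,z_r$ in the maximal ideal of $S$ such that

\smallskip
(a) $\widehat S=\OO'[[z_1,\dots,z_r]]$;

\smallskip
(b) the subring $\OO[[z_1,\dots,z_r]]$ contains the image of $R$ and the elements $\sigma(z_i)$;

\smallskip
(c) the ring $k[[z_1,\dots,z_r]]/(\sigma(z_1)-z_1,\dots,\sigma(z_r)-z_r)$ has length at most $\mu$.
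\end{proposition}

\begin{proof}
Let $B$, $H$ and $q$ be as in Lemma \ref{l:irreducible}. By a standard subring we mean a standard subring of $C(H)^{1/q}$. We will construct a sequence
\[
R=R_0\to R_1\to R_2\to\dots\to S
\]
of equivariant local homomorphisms, where each $R_j$ is a flat Noetherian local $\OO$-algebra with an automorphism $\sigma$. Write $\bar R_j=R_j/\pi R_j$, and let $J_j$ and $C_j$ be the kernel and the image of $R_j\to B$. The sequence will have the following properties:
\begin{enumerate}
\item $C_j$ is standard;
\item $\bar R_j$ is regular, and the $C_j$-module $\Omega_{\bar R_j/k}\otimes C_j$ is unipotent;
\item in case (ii), $\eta$ maps the image of $R_j$ into $\OO$;
\item $J_jR_{j+1}=\pi R_{j+1}$.
\end{enumerate}
Properties (1)--(3) hold for $j=0$, where $\bar R_0=C(G)$ and $C_0=C(H)$. Assume that they hold for $j$.

Put $I=J_j/\pi R_j$. Since $C_j$ is formally smooth over $k$, the sequence
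\[
0\to I/I^2\to\Omega_{\bar R_j/k}\otimes C_j\to\Omega_{C_j/k}\to0
\]
is exact. By Lemma \ref{l:unipotent}, $I/I^2$ is unipotent. Lift a triangular basis to elements $w_1,\dots,w_c$ of $J_j$. Since $\bar R_j$ and $C_j$ are regular, $\pi,w_1,\dots,w_c$ is a regular sequence generating $J_j$. In case (ii), $w_i$ maps into $\pi'S$, so $\eta(w_i)\in\pi\OO$ by (3). Subtracting this constant, we may assume that $\eta(w_i)=0$. For sufficiently divisible $n$, there are $a_{il},b_i\in R_j$ with
\begin{equation}
\label{e:w}
\sigma^n(w_i)\equiv w_i+\sum_{l<i}a_{il}w_l+\pi b_i\pmod{J_j^2}.
\end{equation}
We take $n$ so that, in addition, $\sigma^n$ preserves every standard subring.

\smallskip
We claim that $J_jS=\pi S$. Let $s$ be the largest integer with $J_jS\subseteq\pi'^sS$. Then $s\geq1$, and the claim is clear in case (i). In case (ii), suppose that it fails, so that $\pi\in\pi'^{s+1}S$. Let $i$ be the least index for which the image of $w_i$ is not in $\pi'^{s+1}S$, and put $\varepsilon=w_i/\pi'^s\in S$. Dividing \eqref{e:w} by $\pi'^s$ gives $\sigma^n(\varepsilon)\equiv\varepsilon\pmod{\pi'}$. By Lemma \ref{l:local}(b), the image of $\varepsilon$ in $B$ is a non-zero constant. Hence $\varepsilon$ is a unit of $S$. This is impossible because $\eta(\varepsilon)=0$, and the claim follows.

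\smallskip
Now consider the dilatation
\[
R_j^+=R_j[J_j/\pi]=R_j[e_1,\dots,e_c]/(\pi e_1-w_1,\dots,\pi e_c-w_c)\subseteq R_j[1/\pi].
\]
It is $\sigma$-stable because $J_j$ is, and it maps to $S$ by the claim. Let $R_{j+1}$ be its localization at the preimage of the maximal ideal of $S$. Property (4) is clear, and (3) holds for $j+1$ because $\eta(e_i)=0$. The ring $R_j^+/\pi R_j^+$ is the polynomial ring $C_j[e_1,\dots,e_c]$, and in this ring \eqref{e:w} becomes
\begin{equation}
\label{e:e}
\sigma^n(e_i)=e_i+\sum_{l<i}a_{il}e_l+b_i.
\end{equation}
Adjoin the images of $e_1,\dots,e_c$ to $C_j$ one at a time. By \eqref{e:e} and Lemma \ref{l:standard}, each resulting subring of $B$ is standard. The last one is local and finite under $B$, so it equals $C_{j+1}$. This proves (1) for $j+1$. The ring $\bar R_{j+1}$ is a localization of $C_j[e_1,\dots,e_c]$, so it is regular. Differentiating \eqref{e:e} shows that a triangular basis of $\Omega_{C_j/k}$, followed by $de_1,\dots,de_c$, is a triangular basis of $\Omega_{\bar R_{j+1}/k}\otimes C_{j+1}$. This proves (2) and completes the construction.

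\smallskip
The $C_j$ form an increasing chain of $C_0$-submodules of the finite module $B$. So there is a $j_0$ with $C_j=C_{j_0}$ for all $j\geq j_0$. Choose $z_1,\dots,z_r\in R_{j_0}$ lifting a regular system of parameters of $C_{j_0}$, and use the same names for their images. Then $\pi',z_1,\dots,z_r$ is a system of parameters of $S$. Hence the power series ring $\OO'[[z]]$ embeds in $\widehat S$, and $\widehat S$ is finite over it.

For $j\geq j_0$ the composite $\OO[[z]]\to\widehat R_j\to\widehat C_j=k[[z]]$ is surjective. Thus every element of $\widehat R_j$ is the sum of an element of $\OO[[z]]$ and an element of $J_j\widehat R_j$. By (4), the second summand becomes divisible by $\pi$ in $\widehat R_{j+1}$. Repeating this, we expand the image in $\widehat S$ of any element of $R_{j_0}$ as a convergent sum $\sum_{i\geq0}\pi^if_i$ with $f_i\in\OO[[z]]$. Since $R$ maps to $R_{j_0}$ and $\sigma(z_i)\in R_{j_0}$, this proves (b).

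By (b), the image of $R'$ lies in $\OO'[[z]]$. Each element of $S$ therefore lies in the fraction field of the normal ring $\OO'[[z]]$ and is integral over it. So $S\subseteq\OO'[[z]]$. As $\OO'[[z]]$ is closed in $\widehat S$, this proves (a).

Finally, $C_{j_0}$ is standard and $\sigma$-stable. Hence $C_{j_0}=C(H')$, where $H'\to H$ is an isogeny and $\sigma$ is induced by an automorphism $\alpha'$ of $H'$ lifting $\alpha$. The ring in (c) is the local ring of $\ker(\alpha'-1)$ at $0$. Its length is at most
\[
\deg(\alpha'-1)=\deg\big((\alpha-1)|_H\big)\leq\deg(\alpha-1)=\mu.\qedhere
\]
\end{proof}

\section{Orbit closures: proof of Theorem \ref{thm:closures}}
\label{sec:closures}

Let $\XX$, $Y$, $G$, $\alpha$ and $\tau$ be the data of a reduction of group type. We write $\OO$ for $\OO_L$ and $\pi$ for a uniformizer, also after enlarging $L$. We begin by choosing the disc, following the method of \cite{Amerik}.

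\begin{lemma}
\label{l:disc}
After enlarging $L$, there are an iterate $\psi=\phi^m$ and a point $y\in Y(k)$ with the following properties.

\smallskip
(a) The $\phi$-orbit of $y$ lies in the domain of $\phi\colon\XX\dashrightarrow\XX$, and $\psi(y)=y$. The map $\psi$ induces an automorphism $\sigma$ of the henselization $R$ of $\OO_{\XX,y}$. There is an isomorphism $R/\pi R\simeq C(G)$ under which $\sigma$ is induced by $\alpha^m$.

\smallskip
(b) Every fixed point of $\psi$ in the residue disc $\DD$ of $y$ is defined over $L$.

\smallskip
(c) There are $t_1,\dots,t_d\in\OO_{\XX,y}$ with $\widehat R=\OO[[t_1,\dots,t_d]]$, and an integer $N\geq1$, such that in the coordinates $T_i=t_i/\pi^N$ we have $\sigma(T_i)-T_i\in p^3\OO\langle T_1,\dots,T_d\rangle$.
\end{lemma}

Here $\OO\langle T_1,\dots,T_d\rangle$ denotes the ring of power series whose coefficients tend to $0$.

\begin{proof}
Let $G^\circ\subseteq G$ be a dense open subset on which $\tau$ is defined and \'etale, and which $\tau$ maps into the domain of $\phi\colon\XX\dashrightarrow\XX$. Choose a finite field over which $G$, $\alpha$ and $G^\circ$ are defined, and let $\Fr$ be the corresponding Frobenius. A theorem of Hrushovski \cite{Hrushovski} (see also \cite{Varshavsky}) says that an irreducible correspondence on a geometrically irreducible variety over a finite field, dominating both factors, meets the graph of $\Fr^n$ for all large $n$. So there are $a\in G^\circ(k)$ and $n$ with $\alpha(a)=\Fr^n(a)$. Then $\alpha^j(a)=\Fr^{nj}(a)\in G^\circ$ for all $j\geq0$.

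Put $y=\tau(a)$, and choose $m$ with $\alpha^m(a)=a$. The map $g\mapsto\tau(a+g)$ is \'etale at $0$ and intertwines $\alpha^m$ with $\bar\phi^m$. In particular, $\bar\phi^m$ is \'etale at $y$. Since $\XX$ is smooth over $\OO$, so is $\phi^m$. This proves (a), for $m$ and for all its multiples.

Choose $t_1,\dots,t_d\in\OO_{\XX,y}$ with $\widehat R=\OO[[t]]$. The ring $\OO[[t]]/(\sigma(t_i)-t_i)_i$ has finite length modulo $\pi$, by non-degeneracy, so it is finite over $\OO$. It has dimension at least $1$, being defined by $d$ equations. Hence the fixed points of $\psi$ in $\DD$ form a finite non-empty set. The same holds for every iterate of $\psi$.

Enlarge $L$ and translate the $t_i$ so that $t=0$ is a fixed point. Every element of $\GL_d(\OO/p^3\OO)$ has finite order. After replacing $m$ by a multiple, we may thus assume that the Jacobian matrix of $\psi$ at $t=0$ is the identity modulo $p^3$. Enlarge $L$ once more to obtain (b). Then (c) holds for any $N$ with $\pi^N\in p^3\OO$.
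\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closures}]
Take $L$, $\psi$, $\DD$, $t_i$ and $N$ from Lemma \ref{l:disc}, and put $\mu=\deg(\alpha^m-1)$. The points of $\DD$ have well-defined orbits by Lemma \ref{l:disc}(a). Part (a) of the theorem follows from Lemma \ref{l:disc}(c). The results of Section \ref{sec:lifts} apply to $R$, with $\alpha^m$ in place of $\alpha$.

Let $x$ be as in the theorem, defined over a finite extension $L'$ of $L$. We interpolate its orbit by Poonen's formula \cite{Poonen}. The operator $\Delta=\sigma-1$ maps $\OO'\langle T\rangle$ into $p^3\OO'\langle T\rangle$. For $h\in\OO'\langle T\rangle$, put
\[
\gamma(h)=\sum_{j\geq0}\binom{s/p}{j}(\Delta^jh)(x).
\]
The $j$-th term lies in $p^j\OO'[s]$, so $\gamma(h)\in\OO'\langle s\rangle$. Its value at $s=pn$ is $h(\psi^n(x))$ for every integer $n\geq0$. A non-zero element of $\OO'\langle s\rangle$ has only finitely many zeros in $\OO'$. It follows that $\gamma$ is a ring homomorphism.

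Let $\spec A$ be an affine neighborhood of $y$ in $\XX_{\OO'}$, and let $\fp$ be the kernel of $\gamma\colon A\to\OO'\langle s\rangle$. Then $\fp$ is prime, and it consists of the functions vanishing on the $\psi$-orbit of $x$. The generic fiber of $\spec A/\fp$ is the closure of this orbit, and its formation commutes with extension of $L'$. Let $\widetilde A$ be the normalization of $A/\fp$.

The reduced fiber theorem \cite[Tag 09IL]{Stacks} says that for a flat scheme of finite type over an excellent discrete valuation ring, the normalized base change along a suitable finite extension has reduced special fiber. Enlarging $L'$, we may therefore assume that $\widetilde A/\pi'\widetilde A$ is reduced.

Since $\OO'\langle s\rangle$ is normal, $\gamma$ extends to $\widetilde A$. Evaluation at $s=pn$ gives a homomorphism $\xi_n\colon\widetilde A\to\OO'$ lifting the point $\psi^n(x)$. All the $\xi_n$ are congruent modulo $p$. In particular, they specialize to one closed point over $y$. Let $S$ be the henselization of $\widetilde A$ at this point. It has dimension $r+1$. The $\xi_n$ extend to $\widehat S$ and remain congruent modulo $p$.

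We check that $S$ is an invariant branch. If $h$ vanishes on the orbit, then so does $h\circ\psi$. Hence $\sigma(\fp R')\subseteq\fp R'$, and equality holds because $R'$ is Noetherian. So $\sigma$ acts on $R'/\fp R'$ and on its normalization $\widetilde A\otimes_AR'$. The latter is a finite product of normal local domains, one of which is $S$. Choose $0\neq h\in A/\fp$ with $h\widetilde A\subseteq A/\fp$, and fix $n$ with $h(\psi^{n+1}(x))\neq0$. Then the point $\psi^{n+1}(x)$ has only one lift to $\widetilde A\otimes_AR'$, so
\begin{equation}
\label{e:xi}
\xi_n\circ\sigma=\xi_{n+1}.
\end{equation}
Both $\xi_n$ and $\xi_{n+1}$ factor through $S$. Therefore $\sigma$ preserves this factor, as required.

Apply case (i) of Proposition \ref{prop:branch}, with $L'$ and $R'$ in place of $L$ and $R$. It shows that $\widehat S$ is a power series ring in $r$ variables over $\OO'$, and that the fixed scheme of $\sigma$ in $\spec\widehat S$ is finite over $\OO'$. This scheme is defined by $r$ equations, so it has dimension at least $1$. Hence there is a local $\OO'$-algebra homomorphism $\eta\colon S\to\OO_\KK$ with $\eta\circ\sigma=\eta$. Its restriction to $R$ is a fixed point of $\psi$ in $\DD$, lying on the orbit closure. This proves (b).

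By Lemma \ref{l:disc}(b), this fixed point is defined over $L$. So case (ii) of Proposition \ref{prop:branch} now applies over $L$. Let $z_1,\dots,z_r$ be the resulting coordinates, let $P_i\in\OO[[z]]$ be the image of $t_i$, and put $\zeta_j=\xi_n(z_j)$. Then $t_i(\psi^n(x))=P_i(\zeta_1,\dots,\zeta_r)$. By Proposition \ref{prop:branch}(c),
\[
z_j^\mu\in\big(\pi,\ \sigma(z_1)-z_1,\dots,\sigma(z_r)-z_r\big)\OO[[z]].
\]
By \eqref{e:xi}, we have $\xi_n(\sigma(z_i)-z_i)=\xi_{n+1}(z_i)-\xi_n(z_i)\in p\OO'$. Hence $v(\zeta_j^\mu)\geq1$, which proves (c).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

It remains to find points that cannot be parametrized over $\OO_L$ by fewer than $d$ variables.

\begin{lemma}
\label{l:count}
Let $d,N,\mu$ be positive integers, and let $D>(\mu d(N+1))^{d-1}$ be an integer. Let $u_1,\dots,u_d\in\KK$ satisfy $v(u_i)=N+D^{-i}$. Suppose that $u_i=P_i(\zeta_1,\dots,\zeta_r)$ for all $i$, where $P_i\in\OO_L[[z_1,\dots,z_r]]$ and $v(\zeta_j)\geq1/\mu$. Then $r\geq d$.
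\end{lemma}

\begin{proof}
Consider the $D^d$ monomials $u_1^{a_1}\cdots u_d^{a_d}$ with $0\leq a_i<D$. Their valuations are pairwise distinct modulo $\ZZ$ and less than $V=dD(N+1)$. Each monomial is the value at $\zeta$ of a power series over $\OO_L$. Discarding the terms of degree $\geq\mu V$ changes this value by an element of valuation $\geq V$, so it does not change its valuation.

The truncated values thus have distinct valuations modulo $v(L^*)=\ZZ$, and so they are linearly independent over $L$. They lie in the span of at most $(\mu V)^r$ monomials in $\zeta$. If $r<d$, we obtain $D^d\leq(\mu dD(N+1))^{d-1}$, contrary to the choice of $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $d\geq1$. Take the data of Theorem \ref{thm:closures}, choose $D$ as in Lemma \ref{l:count}, and put
\[
U=\{x\in\DD\mid v(t_i(x))=N+D^{-i}\text{ for }i=1,\dots,d\}.
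\]
This is a non-empty open set of smooth points of $X(\KK)$. It is $\psi$-stable by Theorem \ref{thm:closures}(a). Let $x\in U$. Theorem \ref{thm:closures}(c) and Lemma \ref{l:count}, applied to the coordinates of $\psi^n(x)$, show that the orbit closure of $x$ has dimension $d$. So $x$ has dense orbit.

To see that $U$ meets $X(F)$, choose an \'etale map to $\mathbb A^d$, defined over $F$, from an open subset of $X$ that contains a point of $U$. The image of $U$ under this map is non-empty and open in $\KK^d$. Since $F\supseteq\Qbar$ is dense in $\KK$, the image contains a point of $F^d$. Every preimage of that point lies in $X(F)$.
\end{proof}

\section{Proofs of Corollaries \ref{cor:explicit} and \ref{cor:families}}
\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
We use the model $\mathbb A^d_{\OO_L}$. In both cases $\bar\phi$ is generically \'etale, so $\phi$ is dominant. By Theorem \ref{thm:main}, it is enough to show that $\bar\phi$ is of group type.

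In case (1), take $G=\GG_m^d$. If $M$ is the matrix, then $\alpha^n-1$ is an isogeny of degree $|\det(M^n-1)|\neq0$.

In case (2), take $G=\GG_a^d$, and let $\alpha$ be the automorphism obtained by setting $c=0$. The fixed points of $\alpha^n$ correspond to the solutions $(x_j)_{j\in\ZZ/n\ZZ}$ of the $n$ equations
\[
x_{j+d}=ax_j+\ell_2(x_{j+1})+\dots+\ell_d(x_{j+d-1}).
\]
Let $q$ be the largest degree of the $\ell_i$. The top-degree forms of these equations are non-zero multiples of the $n$ monomials $x_j^q$, which have no common zero at infinity. So there are finitely many solutions, and $\alpha$ is non-degenerate. As $\alpha-1$ is surjective, $\bar\phi$ is conjugate to $\alpha$ by a translation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:families}]
Let $(G,\alpha,\tau)$ exhibit $\phi_{b_0}$ as a Kummer example. Since $G$ is semiabelian, $\alpha$ has a minimal polynomial $P\in\ZZ[u]$. Since $\alpha^n-1$ is an isogeny, $P$ is coprime to $u^n-1$ in $\QQ[u]$ for every $n\geq1$.

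Spread out all the data over the ring of integers of a number field, with finitely many primes inverted. We may assume that the family is smooth with geometrically irreducible fibers, that $b_0$ is a section, and that $G$ is a semiabelian scheme with automorphism $\alpha$. We may also assume that, modulo each remaining prime, $\tau$ is generically defined and \'etale, and $\phi$ is defined at the generic point of the fiber over $b_0$.

The relation $P(\alpha)=0$ persists modulo each prime. Hence the reduction of $\alpha^n-1$ divides a non-zero integer, and so it is an isogeny. Thus the reduction of $\phi_{b_0}$ is of group type. If $b$ is an integral point congruent to $b_0$, then the fiber of the family over $b$ is a model of $X_b$ on which $\phi_b$ has this same reduction. In particular $\phi_b$ is dominant, and Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
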